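# Exact phase boundaries of driven two-level systems with nonlocal dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a lattice of two-level systems driven by a plane wave and coupled through dipolar interactions and nonlocal dissipation. We determine exactly when the mean-field dynamics can produce anything other than a single uniform phase. If the collective couplings lie within the convex hull of a cardioid, then every initial state relaxes exponentially to the uniform state, at every drive and detuning. If any coupling lies outside, some drive makes a uniform state unstable. For a chain of axial dipoles, this gives a critical spacing $\kappa a\simeq1.79$ in place of the earlier estimate of $1.2$, and we prove that a stable antiferromagnet exists at every smaller spacing. We also find the stability boundary of the uniform phase in closed form. Over a wide range of detunings, the infinite chain is unstable at arbitrarily weak drive.

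## I. Introduction

Light that enters a dense medium of two-level atoms is scattered many times, so each atom responds to its neighbours as well as to the incident beam [1]. On a subwavelength lattice, the excitations form spin waves with shifted frequencies and modified lifetimes, and those outside the light cone do not radiate at all [2]. Such arrays can now be prepared with cold atoms [3,4]. Their behaviour once the atoms begin to saturate is far less well understood than their linear response.

Driven spin lattices with local decay show bistability, antiferromagnetic (AFM) order and persistent oscillations at the mean-field level [5,6]. Parmee and Cooper [7] extended this picture to the nonlocal dissipation of a chain in free space. They computed the phase diagram numerically at $\kappa a=0.7$, where $\kappa$ is the transition wavenumber and $a$ the lattice spacing. They found weakly and strongly excited uniform phases, $U_1$ and $U_2$, along with spin density wave (SDW), AFM and oscillatory phases. From the disappearance of multiple uniform solutions, they expected only uniform phases for $\kappa a\gtrsim1.2$.

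Later work has explored planar arrays [8–10] and chaos in finite arrays [11]. Analytic thresholds are known for the bistability of a single mode, both in arrays at special detunings [8,9] and for a two-level system with a general complex self-coupling [12]. Scarlatella and Cooper [13] showed that a weak drive excites pairs of dark modes and studied the resulting quantum correlations, while placing the mean-field instabilities at $\kappa a\lesssim1$. To our knowledge, no earlier work determines the spacing at which order disappears, or excludes attractors far from the uniform state.

Here, we settle both questions for the mean-field equations. We adapt the energy method of hydrodynamic stability [14], which controls perturbations of any size. The threshold it gives turns out to coincide with the threshold for linear instability, so it is both necessary and sufficient. We also obtain exact boundaries in the plane of drive and detuning, which change the low-drive part of the phase diagram of Ref. [7].

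Section II defines the model. Section III states and explains our results, and Section IV proves global convergence. We consider other geometries and experiments in Section V and conclude in Section VI. The longer calculations are in the appendices.

## II. Model

We take identical atoms on a Bravais lattice, driven uniformly with Rabi coupling $\Omega>0$ and detuning $\Delta$. With $\hbar=1$ and $\hat\sigma^-=|g\rangle\langle e|$, the master equation is

$$
\dot{\hat\rho}=-i\Big[\sum_l\Big(\frac\Omega2\hat\sigma^x_l-\frac\Delta2\hat\sigma^z_l\Big)+\sum_{j\ne l}V_{jl}\hat\sigma_j^+\hat\sigma_l^-,\hat\rho\Big]+\sum_{j,l}\Gamma_{jl}\Big(\hat\sigma_j^-\hat\rho\hat\sigma_l^+-\frac12\{\hat\sigma_l^+\hat\sigma_j^-,\hat\rho\}\Big).\tag{1}
$$

We write $\Gamma_{ll}=\Gamma=2\gamma$ and combine the couplings between different sites into $J_{l-j}=\Gamma_{jl}/2+iV_{jl}$, with $J_r=J_{-r}$. Measuring wavevectors in lattice units, we define

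$$
K(q)=\sum_{r\neq0}J_re^{iq\cdot r}=g(q)+i\epsilon(q).\tag{2}
$$

Mode $q$ has frequency shift $\epsilon(q)$ and decay rate $2[\gamma+g(q)]$, so $g(q)\ge-\gamma$. We call it dark if $g(q)=-\gamma$. The lattice may be finite and periodic, or infinite with $\sum_r|J_r|(1+|r|)^b<\infty$ for some $b>d/2$, where $d$ is the dimension.

Our main example is the chain of Ref. [7], whose dipoles point along its axis. With $x=\kappa a$,

$$
J_n=-3\gamma e^{i|n|x}\Big[\frac1{(nx)^2}+\frac i{|nx|^3}\Big],\tag{3}
$$

which allows $b=3/4$. By a ring of $N$ atoms we mean an $N$-periodic configuration of this chain. For $x<\pi$, the modes with $x\le|q|\le\pi$ are dark, and the others have [2]

$$
\gamma+g(q)=\frac{3\pi\gamma}{2x}\Big(1-\frac{q^2}{x^2}\Big).\tag{4}
$$

The shifts of the dark modes fill the interval $[\epsilon(x),\epsilon(\pi)]$ (Appendix C), which we call the dark band.

For a product state, $s_l=\langle\hat\sigma_l^-\rangle$ and $z_l=\langle\hat\sigma^z_l\rangle=2S^z_l$ obey

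$$
\begin{aligned}
\dot s_l&=-Ds_l+z_lE_l,\\
\dot z_l&=-2\gamma(1+z_l)-4\,\mathrm{Re}(E_l^*s_l),
\end{aligned}
\qquad E_l=\frac{i\Omega}2+\sum_{j\ne l}J_{l-j}s_j,\tag{5}
$$

where $D=\gamma-i\Delta$. These are the mean-field equations of Ref. [7], up to the sign convention for $S^x$ and a misprinted sign of the dissipative term in their equation for $S^z$. The squared Bloch length $P_l=4|s_l|^2+z_l^2$ satisfies $\dot P_l\le-2\gamma(P_l-1)$, so physical solutions exist for all times.

A uniform steady state has $z_l=-w$ with $0<w<1$, and

$$
s=-\frac{wE}D,\qquad 2|s|^2=w(1-w),\qquad \Omega^2=\frac{2(1-w)}w\,|D+wK(0)|^2.\tag{6}
$$

Every $w\in(0,1)$ occurs for some $\Omega>0$, and every $\Omega>0$ has at least one solution. As $\Omega\to0$, we have $1-w=O(\Omega^2)$.

## III. Mean-Field Phase Diagram

We begin with the stability of a given uniform state, and then ask which lattices can depart from uniform behaviour at all.

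*Uniform Phases* - **Result 1.** A uniform steady state is linearly stable at wavevector $q$ if and only if

$$
F(q)=|D+w^2K(q)|^2-w^2(1-w)^2|K(q)|^2>0.\tag{7}
$$

If $F(q)<0$, there is a positive real eigenvalue. A stable uniform state never loses stability through a Hopf bifurcation.

The absence of Hopf bifurcations was observed numerically at $\kappa a=0.7$ in Ref. [7]. Appendix A proves it for every lattice.

*Low Rabi Coupling* - **Result 2.** On any lattice, a uniform state with $w>|D|/2\gamma$ is linearly stable. For the infinite chain with $x<\pi$, the following also hold.

(a) Suppose that $0<|\Delta|<\sqrt3\gamma$ and that $\epsilon_*=\gamma(\gamma+|D|)/\Delta$ lies strictly inside the dark band. As the drive increases, the $U_1$ phase first becomes unstable at

$$
S^z=-\frac{\sqrt{\Gamma^2+4\Delta^2}}{4\Gamma},\tag{8}
$$

and the critical wavevector satisfies $\epsilon(q)=\epsilon_*$.

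(b) If $|\Delta|>\sqrt3\gamma$ and $\Delta$ lies strictly inside the dark band, the uniform state is unstable for all sufficiently small $\Omega$.

(c) If $|\Delta|<\sqrt3\gamma$, or if $\Delta$ lies outside the dark band, it is stable for all sufficiently small $\Omega$.

The boundary (8) does not depend on the lattice spacing, and Eq. (6) converts it to a Rabi coupling. At $\kappa a=0.7$, the dark band runs from $-8.43\Gamma$ to $9.30\Gamma$. The infinite chain therefore has no stable $U_1$ phase at weak drive for $-8.4<\Delta/\Gamma<-0.87$ or $0.87<\Delta/\Gamma<9.3$.

*Arbitrary Drive* - Within the half-plane $\mathrm{Re}\,K\ge-\gamma$, we define the region

$$
\mathcal C=\big\{|K|\le2\gamma\big\}\cup\big\{|K|^2<4\gamma(|K|+\mathrm{Re}\,K)\big\}.\tag{9}
$$

Apart from its curved boundary, this is the convex hull of the cardioid $|K|=4\gamma(1+\cos\arg K)$. Its flat side lies on the line of dark modes, $\mathrm{Re}\,K=-\gamma$.

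**Result 3.** For any lattice, exactly one of the following holds.

(i) $K(q)\in\mathcal C$ for all $q$. Then, for every $\Delta$ and $\Omega>0$, Eqs. (5) have a single steady state. It is uniform, and every initial condition converges to it exponentially, uniformly over the sites.

(ii) $K(q)\notin\mathcal C$ for some $q$. Then, at some $\Delta$ and $\Omega>0$, a uniform state has $F(q)\le0$. If $K(q)$ is outside the closure of $\mathcal C$, this state is unstable on an open set of parameters.

Case (i) excludes SDW and AFM phases, bistability, limit cycles and chaos, whatever the initial state.

For $q=0$ alone, $F<0$ is the condition for an S-shaped response, and we claim no novelty for that threshold [12]. On the real axis it is the familiar $K=8\gamma$ of absorptive bistability [8,15]. The connection between bistability and static instabilities at finite wavevector is also familiar from cavities [16]. What is new is that the same boundary controls the full nonlinear dynamics of the lattice.

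*Lattice Spacing* - **Result 4.** Let $x_c\simeq1.79$ be the unique root in $(0,2.32)$ of

$$
\frac34\zeta(3)+\int_0^{x_c}t\ln\Big(2\cos\frac t2\Big)dt=\frac{x_c^3}{2\sqrt3}.\tag{10}
$$

For $\kappa a\ge x_c$, the infinite chain and all rings are in case (i), with relaxation bounds independent of $N$. For every $\kappa a<x_c$, there is an open set of $(\Delta,\Omega)$ in which the infinite chain and all even rings have an AFM steady state. This state is exponentially stable to all sufficiently small perturbations.

The proof is given in Appendices C and D. The uniform mode $K(0)$ crosses the boundary of $\mathcal C$ at $\kappa a\simeq1.19$, which accounts for the value $1.2$ in Ref. [7]. Order survives to spacings about 50% larger because the dark mode at the zone edge is easier to destabilise.

### Explanation of Features

For $w>1/2$, completing the square in Eq. (7) gives

$$
F=w^2(2w-1)\Big|K+\frac D{2w-1}\Big|^2-\frac{(1-w)^2|D|^2}{2w-1}.
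$$

Since $g\ge-\gamma$, the real part of $K+D/(2w-1)$ is at least $2\gamma(1-w)/(2w-1)$. Hence

$$
F\ge w^2(2w-1)\Big(\epsilon-\frac\Delta{2w-1}\Big)^2+\frac{(1-w)^2}{2w-1}\big(4\gamma^2w^2-|D|^2\big),\tag{11}
$$

with equality for dark modes. This proves stability for $w>|D|/2\gamma$. For $1/2<w<|D|/2\gamma$, it proves instability whenever a dark mode has $\epsilon=\Delta/(2w-1)$.

At $w=|D|/2\gamma$, this shift equals $\epsilon_*$. Differentiating Eq. (6) gives $d\Omega^2/dw=-2F(0)/w^2$, so the drive increases monotonically as $w$ falls from $1$ to this value. This proves (a).

Taking $w\to1$ in Eq. (11) proves (b) and the first case of (c). If $\Delta$ is outside the dark band, then $F(q)\to|D+K(q)|^2$, which is bounded away from zero. This completes Result 2.

Physically, the drive amplifies pairs of dark modes at a rate of order $\Omega^2$, as noted in Ref. [13]. Saturation damps these modes at the same order. The gain and damping are approximately $|D|(1-w)$ and $2\gamma(1-w)$, and they balance at $|\Delta|=\sqrt3\gamma$. The same factor of $\sqrt3$ appears in Kerr oscillators with two-photon loss [17].

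Equation (11) also shows that the unstable range of $\epsilon$ has width proportional to $\Omega^2$. A finite ring misses this range at weak drive unless one of its discrete modes falls inside it. This is consistent with the finned boundary and the nonzero onset seen in the simulations of Ref. [7].

To prove Result 3(ii), suppose that $K=K(q)\notin\mathcal C$, so that $|K|>2\gamma$. We choose

$$
w=\frac{2\gamma}{|K|},\qquad\Delta=w^2\epsilon,
$$

and fix $\Omega$ by Eq. (6). Then $D+w^2K=\gamma+w^2g$ is real and positive, and

$$
|D+w^2K|-w(1-w)|K|=\frac\gamma{|K|^2}\Big[4\gamma(|K|+g)-|K|^2\Big]\le0.\tag{12}
$$

Thus $F(q)\le0$. Outside the closure of $\mathcal C$ the inequality is strict, and so it persists at nearby parameters.

## IV. Beyond Linear Stability

Linear analysis cannot exclude phases that coexist with a stable uniform state. To treat these, we fix a uniform steady state $(s,-w)$ and set

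$$
\delta s_l=s_l-s,\qquad\delta z_l=z_l+w,\qquad\phi_l=\sum_{j\neq l}J_{l-j}\delta s_j.
$$

We do not assume that these deviations are small. Equations (5) become

$$
\delta\dot s_l=-D\delta s_l+E_l\delta z_l-w\phi_l,\qquad
\delta\dot z_l=-2\gamma\delta z_l-4\,\mathrm{Re}(E_l^*\delta s_l+\phi_l^*s).
$$

All of the nonlinearity is carried by the instantaneous field $E_l$, which only rotates the deviation of the Bloch vector. It therefore drops out of the squared distance $|\delta_l|^2=4|\delta s_l|^2+\delta z_l^2$, leaving the exact identity

$$
\frac12\frac{d|\delta_l|^2}{dt}=-4\gamma|\delta s_l|^2-4w\,\mathrm{Re}(\delta s_l^*\phi_l)-2\gamma\delta z_l^2-4\delta z_l\,\mathrm{Re}(\phi_l^*s).\tag{13}
$$

Using $2|s|^2=w(1-w)$, for any $0<\theta<1$ we can bound the last term by

$$
4|\delta z_l||\phi_l||s|\le2\gamma(1-\theta)\delta z_l^2+\frac{w(1-w)}{\gamma(1-\theta)}|\phi_l|^2.
$$

On a finite lattice, summing over sites and applying Parseval's identity gives

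$$
\frac12\frac d{dt}\sum_l|\delta_l|^2\le-\frac1\gamma\sum_q\Big[4\gamma(\gamma+wg)-\frac{w(1-w)|K|^2}{1-\theta}\Big]|\delta s(q)|^2-2\gamma\theta\sum_l\delta z_l^2.
$$

Suppose now that

$$
Q(q)=4\gamma[\gamma+wg(q)]-w(1-w)|K(q)|^2>0\quad\text{for all }q.\tag{14}
$$

For small enough $\theta$, the right-hand side is then at most $-\eta\sum_l|\delta_l|^2$ with $\eta>0$. Every solution converges exponentially to the chosen state, which must therefore be the only steady state. Appendix B extends this conclusion to infinite lattices.

It remains to compare Eq. (14) with the region $\mathcal C$. We have

$$
\begin{aligned}
Q&\ge(1-w)(4\gamma^2-w|K|^2),\\
Q&=(2\gamma-w|K|)^2+w\big[4\gamma(|K|+g)-|K|^2\big],
\end{aligned}\tag{15}
$$

where the first line uses $g\ge-\gamma$. For every $w\in(0,1)$, the first line gives $Q>0$ in the first set of Eq. (9), and the second line does so in the second set. This proves Result 3(i). The criterion is sharp because the bracket in Eq. (15) is the same as the one in Eq. (12).

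The argument also applies below the critical spacing. Let $K_{\max}=\max_q|K(q)|$. By Eq. (15), a uniform state with $w<4\gamma^2/K_{\max}^2$ attracts all initial conditions. By Eq. (6), this is guaranteed when

$$
\Omega>\frac{K_{\max}\big(|D|+|K(0)|\big)}{\sqrt2\,\gamma}.\tag{16}
$$

Hence $U_2$ is the only phase at sufficiently strong drive, at any spacing.

## V. Discussion

Result 3 quantifies how nonlocal dissipation favours order. With local decay, $g=0$, and case (i) holds precisely when $\max_q|\epsilon|<4\gamma$. For the nearest-neighbour XY model of Ref. [6], with coupling $V$ and coordination number $Z$, this reads $Z|V|<2\Gamma$. A dark mode leaves $\mathcal C$ as soon as $|\epsilon|>\sqrt3\gamma$, so it needs an interaction smaller by a factor of $4/\sqrt3$.

The existence of a critical spacing relies on the dipoles being axial. If they are tilted by an angle $\vartheta$, then $J_n$ gains the far-field term $-3i\gamma\sin^2\!\vartheta\,e^{i|n|x}/(2|n|x)$, and

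$$
K(q)=\frac{3i\gamma\sin^2\!\vartheta}{2x}\Big[\ln\big(1-e^{i(x+q)}\big)+\ln\big(1-e^{i(x-q)}\big)\Big]+O(1).
$$

This diverges at the light line, whereas $\mathcal C$ is bounded. The proof of Result 3(ii) needs only that $K(0)$ and $K(q)$ are finite. An infinite chain of tilted dipoles therefore has an unstable uniform state for some drive at every spacing with $x\notin2\pi\mathbb Z$. The divergence is only logarithmic, so we expect very long chains to be needed at large spacing.

For axial dipoles, the critical spacing is $0.285$ transition wavelengths. On the $2.6\,\mu$m transition of Sr [18], this is about $740$ nm, compared with about $500$ nm for $\kappa a=1.2$. The value $\kappa a=2$ used in Ref. [13] is above the threshold, so no spatial order or oscillation can occur there at the mean-field level.

Our results concern the mean-field equations on periodic or infinite lattices. They do not determine which phases survive quantum fluctuations. Below $x_c$, we have not located the secondary instabilities that lead to oscillations. Appendix D constructs steady SDW states, but we prove stability only for the antiferromagnet.

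## VI. Conclusions

We have found a necessary and sufficient condition for a driven lattice with nonlocal dissipation to relax exponentially to a single uniform phase at every drive and detuning. For axial dipoles on a chain, it holds precisely when $\kappa a\ge x_c\simeq1.79$, and stable antiferromagnetic order exists at every smaller spacing. We have also obtained the exact stability boundary of the uniform phase. In the infinite chain, this boundary reaches zero drive when the laser is tuned into the dark band with $|\Delta|>\sqrt3\,\Gamma/2$.

## A - Uniform Phase Stability

Since $K(q)=K(-q)$, the linearised equations close on perturbations $(\delta s_l,\delta z_l)=(uE/|E|,v)\cos(q\cdot l+\varphi)$, with $u$ complex and $v$ real. They read

$$
\dot u=-Au+|E|v,\qquad\dot v=-2\gamma v-4|E|\,\mathrm{Re}(Bu),
$$

where $A=D+wK$ and $B=1-wK/D^*$. We set $I=(1-w)/w=2|E|^2/|D|^2$ and $\alpha=\mathrm{Re}\,A$, and note that $\alpha\ge\gamma(1-w)>0$. The characteristic polynomial is

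$$
(\lambda+2\gamma)(\lambda+A)(\lambda+A^*)+I|D|^2\big[B(\lambda+A^*)+B^*(\lambda+A)\big].
$$

Writing it as $\lambda^3+A_2\lambda^2+A_1\lambda+A_0$, we find

$$
\begin{aligned}
A_2&=2\gamma+2\alpha,\\
A_1&=|A|^2+4\gamma\alpha+2I\big[|D|^2-w\,\mathrm{Re}(KD)\big],\\
A_0&=2\gamma\big[|A|^2+I(|D|^2-w^2|K|^2)\big]=2\gamma F/w.
\end{aligned}
$$

These coefficients satisfy

$$
A_1-\frac{A_0}{2\gamma}=4\gamma\alpha+I|D^*-wK|^2>0.
$$

Since $A_2>2\gamma$, it follows that $A_1>0$ and $A_1A_2>A_0$ whenever $A_0\ge0$.

For $F>0$, the Routh–Hurwitz conditions therefore hold. For $F=0$, there is a simple zero root, and the other two roots have negative real parts. For $F<0$, the polynomial is negative at $\lambda=0$ and so has a positive root. This proves Result 1.

## B - Infinite Lattices

Assume Eq. (14). As $K$ is continuous, $Q$ has a positive minimum. The quadratic form obtained by summing the right-hand side of Eq. (13) is then at most $-\eta\|\delta\|^2$ for every square-summable $\delta$.

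For a deviation that is only bounded, we fix a site $l_0$ and introduce the weights $h_l=(1+|l-l_0|/L)^{-b}$. These are square summable because $b>d/2$. They satisfy

$$
h\phi=(J+R)(h\,\delta s),\qquad R_{lj}=J_{l-j}(h_l/h_j-1).
$$

The triangle inequality gives $|h_l/h_j-1|\le(1+|l-j|/L)^b-1$. Hence the operator norm obeys

$$
\|R\|\le\sum_r|J_r|\big[(1+|r|/L)^b-1\big],
$$

which vanishes as $L\to\infty$ by dominated convergence.

Multiplying Eq. (13) by $h_l^2$ and summing gives the same quadratic form evaluated on $h\delta$, with an error of order $\|R\|\,\|h\delta\|^2$. For a sufficiently large fixed $L$, we obtain $\frac{d}{dt}\|h\delta\|^2\le-\eta\|h\delta\|^2$. Since $h_{l_0}=1$ and $l_0$ is arbitrary,

$$
\sup_l|\delta_l(t)|\le\|h\|\,e^{-\eta t/2}\sup_l|\delta_l(0)|.
$$

Rings are periodic configurations of the chain, so they obey the same bound for every $N$.

## C - Critical Lattice Spacing

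In this appendix we set $\gamma=1$ and take $0\le q\le\pi$. Equation (3) gives

$$
\epsilon(q)=-\frac6{x^3}\sum_{n\ge1}\frac{\cos nq}{n^3}\,(nx\sin nx+\cos nx).\tag{C1}
$$

The bracket equals $1+n^2\int_0^xt\cos nt\,dt$. Also, $\sum_n\cos nq\cos nt/n$ converges in mean square to $-\frac12\ln|2\cos t-2\cos q|$. Therefore

$$
\epsilon(q)=\frac6{x^3}\Big[-\sum_{n\ge1}\frac{\cos nq}{n^3}+\frac12\int_0^xt\ln|2\cos t-2\cos q|\,dt\Big].\tag{C2}
$$

*Dark band* - For $x<q<\pi$, the integral in Eq. (C2) increases with $q$. Thus $\epsilon'(q)\ge6\,\mathrm{Cl}_2(q)/x^3$, where $\mathrm{Cl}_2(q)=\sum_n\sin nq/n^2$. This function is strictly concave on $(0,\pi)$, vanishes at both ends, and has slope $-\ln2$ at $\pi$. Hence $\epsilon$ is strictly increasing on $[x,\pi]$, and $\epsilon''(\pi)<0$.

*Zone edge* - We have $\epsilon(\pi)=6G(x)/x^3$, where $G$ is the left-hand side of Eq. (10) as a function of its upper limit. The function $\ell(t)=\ln(2\cos\frac t2)$ is decreasing, and exceeds $-0.23$ for $t\le2.32$. For $x\le2.32$, this gives

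$$
3G-xG'\ge\tfrac94\zeta(3)+\tfrac12x^2\ell(x)>0,
$$

so $\epsilon(\pi)$ is strictly decreasing in $x$. A dark mode lies in $\mathcal C$ exactly when $|\epsilon|\le\sqrt3$, and Eq. (10) is the condition $\epsilon(\pi)=\sqrt3$.

To locate the root, we expand

$$
G=\frac34\zeta(3)+\frac{\ln2}2x^2-\sum_{k\ge1}\frac{(1-4^{-k})\zeta(2k)\,x^{2k+2}}{k(2k+2)\pi^{2k}}.
$$

For $x\le1.8$, each term of the sum is less than a third of the preceding one. Five terms give $G(1.79)\simeq1.657$ and $G(1.80)\simeq1.661$, while $x^3/2\sqrt3\simeq1.656$ and $1.684$ respectively. Hence $1.79<x_c<1.80$, and $K(\pi)\notin\mathcal C$ for every $x<x_c$.

*Other modes* - We must show that every mode lies in $\mathcal C$ when $x\ge x_c$. Summing the moduli in Eq. (3) gives

$$
|K(q)|\le\frac{\pi^2}{x^2}\sqrt{1+x^{-2}}.
$$

This is less than $2$ for $x\ge2.32$, which settles that range. It is less than $4$ for $x\ge x_c$, which settles every mode with $g\ge0$.

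We are left with $x_c\le x\le2.32$ and $-1\le g<0$, where it suffices to show that $|\epsilon|\le\sqrt3$. By Eq. (4), these modes have $q>x\sqrt{1-2x/3\pi}>1.4$.

First take $1.4<q\le x$. Then $|\cos q|\le x-\pi/2$, and $0<x\sin x+\cos x\le\pi/2$. Each term with $n\ge2$ in the sum in Eq. (C1) has modulus at most $\sqrt{x^2+1/4}/n^2\le(x+0.071)/n^2$. Since $\sum_{n\ge2}n^{-2}<0.645$,

$$
|\epsilon|\le\frac6{x^3}\Big[\frac\pi2\Big(x-\frac\pi2\Big)+0.645(x+0.071)\Big]<\frac{13.3x-14.5}{x^3}.
$$

The last expression decreases for $x>1.64$ and is below $1.63$ at $x=1.79$, so $|\epsilon|<\sqrt3$.

Finally, for $x\le q\le\pi$, monotonicity gives $-\sqrt3<\epsilon(x)\le\epsilon(q)\le\epsilon(\pi)\le\sqrt3$. Together with Result 3 and Appendix B, this proves the first part of Result 4.

## D - Ordered Solutions

We use the following results of Crandall and Rabinowitz [19]. If a simple real eigenvalue on a smooth branch of steady states crosses zero with nonzero speed, then a second branch bifurcates. Suppose in addition that the other eigenvalues have negative real parts, and that the bifurcation is a nondegenerate pitchfork opening towards the unstable side. Then the new branch is linearly stable near the bifurcation.

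*The AFM branch* - Fix $x<x_c$ and write $\epsilon(\pi)+i\gamma=Me^{i\chi}$, so that $0<\chi<\pi/6$. We introduce $e_l=\sqrt2E_l/|D|$ and $p_l=-\sqrt2Ds_l/|D|$. Any steady state has $p_l=e_l/(1+|e_l|^2)$. At weak drive this relation has a smooth inverse, $e=\psi(p)=p[1+|p|^2+O(|p|^4)]$.

After a common phase rotation of the $p_l$, the steady-state equations become

$$
\psi(p_l)+\frac1D\sum_{j\ne l}J_{l-j}p_j=\Big(1+\frac{K(0)}D\Big)\nu,\qquad\nu=\frac\Omega{\sqrt2\,|D+K(0)|}.
$$

We set $\Delta=\epsilon(\pi)-\mu M\nu^2$ and $p_l=\nu[\xi+(-1)^l\beta]$. The uniform component gives $\xi=1+O(\nu^2)$ by the implicit function theorem. The staggered component, divided by $\nu^3$, gives

$$
\big(2+|\beta|^2-\mu e^{-i\chi}\big)\beta+\beta^*+O(\nu^2)=0,\tag{D1}
$$

where the remainder is smooth and odd in $\beta$.

At $\nu=0$, the linear part of Eq. (D1) has determinant $\mu^2-4\mu\cos\chi+3$. Its smaller root,

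$$
\mu_0=2\cos\chi-\sqrt{4\cos^2\chi-3}<\sqrt3,
$$

is simple. Nonzero solutions obey $|2+|\beta|^2-\mu e^{-i\chi}|=1$, so at the bifurcation

$$
\frac{d\mu}{d|\beta|^2}=\frac{2-\mu_0\cos\chi}{2\cos\chi-\mu_0}>0.
$$

This pitchfork is nondegenerate and therefore persists for small $\nu$, which we now fix. On the uniform branch, $1-w=\nu^2+O(\nu^4)$, and Eq. (7) gives

$$
F(\pi)=M^2\nu^4\big[\mu^2-4\mu\cos\chi+3+O(\nu^2)\big].
$$

The AFM branch thus opens towards the side on which the uniform state is unstable.

*Stability* - We first show that $q=\pi$ is the only critical mode at the bifurcation. For $|q|\le x$, $F(q)$ is close to $|D+K(q)|^2$, which is bounded away from zero. For dark modes, Eq. (11) is an equality, and its minimum lies above the band because

$$
\frac\Delta{2w-1}-\epsilon(\pi)=M\nu^2(2\cos\chi-\mu_0)+O(\nu^4)>0.
$$

Hence $F(q)\ge c\,[\epsilon(\pi)-\epsilon(q)]$ on the dark band, with $c>0$. By Result 1 and Ref. [19], the AFM branch is stable to perturbations of period two.

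Let $r=|\beta|$ label this branch. General perturbations couple the wavevectors $k$ and $\pi+k$, with $|k|\le\pi/2$, through a real $6\times6$ matrix. This matrix depends on $k$ only through $K(k)$ and $K(\pi+k)$. It is therefore even and continuous in $k$, and smooth near $k=0$, since $K$ is singular only at $\pm x$.

Near $(k,r)=(0,0)$, the critical eigenvalue $\lambda(k,r)$ is simple, and hence real, smooth and even in $k$. At $r=0$, it equals $-A_0/A_1$ to leading order. Our bound on $F$ and the inequality $\epsilon''(\pi)<0$ then give $\partial_k^2\lambda<0$ near the origin. Consequently,

$$
\lambda(k,r)\le\lambda(0,r)<0
$$

for small $k$ and small $r>0$. All other eigenvalues, and all other $k$, remain stable for small $r$ by continuity and compactness.

The Jacobian is a block convolution with a summable kernel. By Wiener's lemma, its spectrum on bounded sequences is contained in the union of the spectra of these matrices, and so lies strictly in the left half-plane. Since Eqs. (5) are smooth on bounded sequences, the AFM state is exponentially stable to all sufficiently small bounded perturbations. The implicit function theorem extends this to an open set of $(\Delta,\Omega)$, which completes Result 4.

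*Spin density waves* - Now take a dark wavevector $q=2\pi j/n$ with $x<q<\pi$ and $|\epsilon(q)|>\sqrt3\gamma$. Setting $\Delta=\epsilon(q)-\mu\nu^2$ gives

$$
F(q)=|D|^2\nu^4\big[\,|2+i\mu/D|^2-1+O(\nu^2)\big],
$$

which has two simple zeros in $\mu$ for small $\nu$. All modes of period $n$ other than $\pm q$ have $F>0$ there, because $\epsilon$ is strictly increasing on the dark band. Among configurations of period $n$ that are even under $l\to-l$, the zero eigenvalue is therefore simple. By Ref. [19], a branch of steady SDW states with wavevector $q$ bifurcates from the uniform state.
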